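\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Brake orbits of prescribed minimal period]
{Brake orbits of prescribed minimal period without index theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Liu proved that a convex, superquadratic, reversible Hamiltonian system has,
for each $\tau>0$, a brake orbit of minimal period $\tau$ or $\tau/2$. We give a
short proof in which one integration by parts replaces the iteration theory of
Maslov-type indices. The proof uses no index of any kind, and it gives minimal
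period exactly $\tau$, a sharpening due to Y.~Zhou.
\end{abstract}

\maketitle

\section{Introduction and main result}

On $\R^{2n}=\R^n\times\R^n$ put
$J=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$ and
$N=\left(\begin{smallmatrix}-I&0\\ 0&I\end{smallmatrix}\right)$.
A \emph{brake orbit} of an $N$-invariant Hamiltonian $H$ is a pair $(\tau,x)$
such that
\begin{equation}\label{brake}
\dot x(t)=JH'(x(t)),\qquad x(-t)=Nx(t),\qquad x(t+\tau)=x(t)\qquad(t\in\R).
\end{equation}

In 1978, Rabinowitz \cite{R} found nonconstant solutions of every period for
superquadratic Hamiltonian systems, and asked whether the minimal period can be
prescribed. In 1985, Ekeland and Hofer \cite{EH85} showed that it can if $H$ is
strictly convex. The question for brake orbits was taken up by Liu \cite{Liu},
who obtained minimal period $\tau$ or $\tau/2$. Zhang \cite{Zhang} reached the
same conclusion under a weaker positivity condition. In 2025, Zhou \cite{Zhou}
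excluded $\tau/2$, and also treated partially convex Hamiltonians. All three
proofs convert a Morse index bound into a bound on a Maslov-type index, and
then apply iteration inequalities built on Bott-type formulas such as those of
\cite{LZ}.

We give a direct proof of the following theorem. It contains Liu's main result
\cite[Theorem 1.1]{Liu}, and it is the convex case of Zhou's.

\begin{theorem}\label{main}
Assume that
\begin{itemize}
\item[(H1)] $H\in C^2(\R^{2n},\R)$ and $H\circ N=H$;
\item[(H2)] for some $\mu>2$ and $r_0>0$, one has $0<\mu H(x)\le H'(x)\cdot x$
whenever $|x|\ge r_0$;
\item[(H3)] $H(x)=o(|x|^2)$ as $x\to0$;
\item[(H4)] $H\ge0$;
\item[(H5)] $H''(x)$ is positive definite for $x\ne0$.
\end{itemize}
Then for every $\tau>0$ problem \eqref{brake} has a nonconstant solution of
minimal period $\tau$.
\end{theorem}

In \cite{Liu}, (H5) is printed for all $x$. The origin has to be left out,
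because (H3) forces $H''(0)=0$.

The simplification comes from the identity in Section 2. At a $k$-fold iterated
brake orbit it exhibits $k-1$ explicit directions in which the dual action
decreases. In Section 3 we choose a critical point lying between the two sides
of a mountain pass, and these directions show that it is not an iterate. Apart
from textbook analysis, the only result quoted is the mountain pass theorem in
the form given by Ghoussoub and Preiss. We need no Maslov-type index, Bott-type
formula, symplectic normal form, Galerkin approximation, Morse index estimate or
Morse lemma. The appendix, which is not used for Theorem \ref{main}, shows that
the same identity also gives the period estimate in Liu's more general
\cite[Theorem 3.1]{Liu}, where $H$ need not be convex.

The framework is borrowed. The dual action is due to Clarke and Ekeland
\cite{CE}, and the truncation is a variant of those in \cite{R,Zhou}. The idea
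of ruling out iterates by combining the components of a sublevel set with time
shifts comes from Hofer \cite{Ho} and Ekeland and Hofer \cite{EH85,EH87}; Zhou
applied the method of \cite{EH87} to brake orbits. For second order systems,
test functions made from the velocity of the orbit were used by Long
\cite{Long}, and recently by Duan and Wu \cite{DW}, who also connect nearby
points of a sublevel set by concavity along a negative direction. Our
contribution is the identity \eqref{key} for first order systems and the short
route from it to the theorem.

\section{An iteration identity for brake orbits}

Multiplying the Hamiltonian by $\tau/2\pi$ and rescaling time, we assume from
now on that $\tau=2\pi$. A \emph{loop} is a $2\pi$-periodic map into $\R^{2n}$.
It is \emph{symmetric} if $z(-t)=Nz(t)$. Integrals and $L^p$-norms $\|\cdot\|_p$
are taken over one period, and
\[
\ip yz=\int y\cdot z\,dt,\qquad A=-J\frac d{dt},\qquad
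L_0=\{a\in\R^{2n}:Na=a\}.
\]
The operator $A$ is symmetric for $\ip{\cdot}{\cdot}$. Since $JN=-NJ$, it
preserves symmetric loops, and $JL_0$ is orthogonal to $L_0$.

For an integer $k\ge1$ put $t_j=j\pi/k$ and $I_j=[t_j,t_{j+1}]$, $j\in\Z$. Let
$\Theta_k$ be the space of odd, continuous, $2\pi$-periodic real functions that
are affine on every $I_j$. Such a function vanishes at $0$ and $\pi$, and its
values at $t_1,\dots,t_{k-1}$ are free. Hence $\dim\Theta_k=k-1$.

\begin{lemma}\label{identity}
Let $H$ satisfy {\rm(H1)}, let $(2\pi/k,x)$ be a brake orbit, and put
$u=H'(x)=Ax$. For each $\theta\in\Theta_k$ there is a symmetric $C^1$ loop
$z_\theta$, depending linearly on $\theta$, such that
$Az_\theta=\theta\dot u=H''(x)\,\theta\dot x$ and
\begin{equation}\label{key}
\ip{\theta\dot x-z_\theta}{\theta\dot u}
=-\frac{\ip{Ax}{x}}{2\pi}\,\|\dot\theta\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
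We have $Nx(t_j)=x(-t_j)=x(t_j)$, so $x(t_j)\in L_0$. Put
$w(t)=\int_0^t\dot\theta\dot x\,ds$. Since $\dot\theta$ is constant on each
$I_j$, all the points $w(t_j)$ lie in $L_0$, and
\[
w=\dot\theta x+b_j\quad\text{on }I_j,\qquad\text{with a constant }b_j\in L_0 .
\]
Since $\dot\theta$ is even, $w(-t)=Nw(t)$. In particular $w(-\pi)=w(\pi)$, so
$w$ is a symmetric loop. Then so is $z_\theta=\theta\dot x-w$. It satisfies
$\dot z_\theta=\theta\ddot x$, that is, $Az_\theta=\theta\dot u$.

Now $\dot w\cdot u=\dot\theta\,Ju\cdot u=0$, and
$\int_{I_j}u=-J\big(x(t_{j+1})-x(t_j)\big)$ is orthogonal to $b_j$. Integration
by parts therefore gives
\[
\ip{w}{\theta\dot u}=-\int\dot\theta\,w\cdot u\,dt
=-\int\dot\theta^{\,2}\,x\cdot u\,dt .
\]
The function $x\cdot u$ is even and has period $2\pi/k$. So it has the same mean
value $\ip{Ax}x/2\pi$ on every $I_j$, and \eqref{key} follows.
\end{proof}

The identity has a simple geometric meaning. Between the times $0$ and $\pi$ the
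orbit consists of $k$ arcs with ends on $L_0$. Dilate the $j$-th arc by a factor
$\lambda_j$ in both space and time, where $\sum\lambda_j=k$, and translate the
arcs along $L_0$ so that they join up. The velocities are unchanged, while the
symplectic area is proportional to $\sum\lambda_j^2$, which is least when all
$\lambda_j=1$. Formula \eqref{key} is the infinitesimal form of this remark.

\section{Application to convex Hamiltonian systems}

We use the following form of the mountain pass theorem.

\begin{proposition}[Ghoussoub--Preiss \cite{GP}; see also
{\cite[Section IV.1]{E}}]\label{mp}
Let $\Phi$ be a $C^1$ function on a Banach space $X$ that satisfies the
Palais--Smale condition. Let $e\in X$, and put
$c=\inf_\gamma\max\Phi\circ\gamma$, where $\gamma$ runs over the paths from $0$
to $e$. Suppose that $F\subset\{\Phi\ge c\}$ is closed, and that $0$ and $e$ lie
in different components of $X\setminus F$. Then $F$ contains a critical point of
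$\Phi$ with value $c$.
\end{proposition}

We also need to normalize $H$ at infinity. Write
$H^\#(x)=\frac12H'(x)\cdot x-H(x)$, and likewise for other functions. The matrix
$B$ in the next lemma will be $0$ except in the appendix.

\begin{lemma}\label{trunc}
Let $H$ satisfy {\rm(H1)--(H4)}. There are $b,R,M>0$ and a function $\tilde H$,
which satisfies {\rm(H1), (H3), (H4)} and also {\rm(H5)} if $H$ does, such that:
\begin{itemize}
\item[(i)] $\tilde H(x)=H(x)$ for $|x|\le R$, and
$\tilde H(x)=M(|x|^2-R^2)^3$ for $|x|\ge R+2$;
\item[(ii)] $\tilde H(x)\ge|x|^2-b$ for all $x$;
\item[(iii)] if $B$ is a symmetric matrix with $0\le B\le I$, and $x$ is a loop
with $Ax=Bx+\tilde H'(x)$ and $\int\tilde H^\#(x)\le2\pi b$, then
$\|x\|_\infty<R$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H2), $H$ grows at least like $|x|^\mu$, and $H^\#\ge(\frac\mu2-1)H$ for
$|x|\ge r_0$. So for some $b>0$,
\begin{equation}\label{lower}
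H(x)\ge|x|^2-b\quad\text{and}\quad H^\#(x)\ge|x|^2-b\qquad\text{for all }x.
\end{equation}
Fix $R$ with $R^2>2b+\max_{|a|^2\le2b}H(a)$. Take a smooth radial function
$0\le\chi\le1$ that equals $1$ for $|x|\le R+1$ and $0$ for $|x|\ge R+2$, and put
\[
\tilde H=\chi H+MP,\qquad P(x)=\max(|x|^2-R^2,0)^3 .
\]
The function $P$ is $C^2$ and convex, and $P^\#\ge2P\ge0$. So on $|x|\le R+1$
the function $\tilde H=H+MP$ inherits \eqref{lower}, and also (H5) if $H$
satisfies it. On $|x|\ge R+1$ we have $P\ge|x|^2$ and $P''\ge6I$. As $\chi H$
has compact support, $\tilde H$ satisfies \eqref{lower} and $\tilde H''>0$ there
once $M$ is large. It remains to check (iii).

For a loop as in (iii), \eqref{lower} for $\tilde H$ gives a time $s$ with
$|x(s)|^2\le2b$. Conservation of the energy $\frac12Bx\cdot x+\tilde H(x)$ then
gives $|x(t)|^2-b\le b+H(x(s))$ for all $t$. Hence $|x(t)|<R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
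We replace $H$ by $\tilde H$ and drop the tilde. By Lemma \ref{trunc}, it is
enough to find a brake orbit of minimal period $2\pi$ with
$\int H^\#(x)\le2\pi b$. This takes three steps.

\smallskip
\noindent\emph{Step 1. The dual action.}
Since $H$ is strictly convex and superlinear, its Legendre transform
$G(v)=\max_x(v\cdot x-H(x))$ is $C^1$, with $G'=(H')^{-1}$, $G(0)=0$ and
$G\circ N=G$. By (H5), $G$ is $C^2$ away from $0$, and $G''(H'(x))=H''(x)^{-1}$
for $x\neq0$. For large $|x|$, the size of $H'(x)$ is comparable to $|x|^5$. So
composition with $H'$ and with $G'$ gives continuous maps $L^6\to L^{6/5}$ and
$L^{6/5}\to L^6$, which take bounded sets to bounded sets.

Let $X$ be the space of symmetric $L^{6/5}$ loops of mean zero. For $u\in X$ let
$Ku$ be the loop of mean zero with $AKu=u$. It is symmetric, and
$\|Ku\|_\infty\le\|u\|_1$. Moreover $\ip{Ku}v=\ip u{Kv}$, and $K:X\to C^0$ is
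compact by the Arzel\`a--Ascoli theorem. The dual action
\[
\Phi(u)=\int G(u)\,dt-\tfrac12\ip{Ku}u
\]
is $C^1$ on $X$. Given $u\in X$, put $x=G'(u)$ and let $\bar x$ be its mean.
Then $\Phi'(u)v=\ip{x-\bar x-Ku}v$. The loop $x-\bar x-Ku$ is symmetric with
mean zero, and the projection $L^{6/5}\to X$ that symmetrizes and subtracts the
mean has norm at most $2$. This gives the first of the formulas
\begin{equation}\label{two}
\|x-\bar x-Ku\|_6\le2\|\Phi'(u)\|,\qquad
\Phi(u)-\tfrac12\Phi'(u)u=\int H^\#(x)\,dt .
\end{equation}
The second follows from $G(u)=u\cdot x-H(x)$. In particular, if $u$ is critical,
then $Ax=u=H'(x)$. So $(2\pi,x)$ is a brake orbit, and $\int H^\#(x)=\Phi(u)$.

Let $(u_j)$ be a Palais--Smale sequence and $x_j=G'(u_j)$. By
Lemma \ref{trunc}(i), $H^\#\ge c_1|H'|^{6/5}-c_2$ for some $c_1,c_2>0$. So the
second formula in \eqref{two} shows that $(u_j)$ is bounded. Along a
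subsequence, $\bar x_j$ and $Ku_j$ converge uniformly. By the first formula
$x_j$ converges in $L^6$, and hence $u_j=H'(x_j)$ converges in $X$. Thus $\Phi$
satisfies the Palais--Smale condition.

\smallskip
\noindent\emph{Step 2. Choice of the critical point.}
By (H3), $G(v)\ge s|v|-\max_{|x|\le s}H(x)=s|v|-o(s^2)$ as $s\to0^+$. Therefore
$\Phi(u)\ge s^2/4$ when $\|u\|_1=s$ and $s$ is small. By Lemma \ref{trunc}(ii),
$G(v)\le\frac14|v|^2+b$. Take $a\in L_0$ with $|a|^2>4b$, and put
$e(t)=\exp(tJ)a$. Then $e\in X$ and $Ke=e$, so
$\Phi(se)\le2\pi(b-\frac14s^2|a|^2)$ for all $s$. Hence the mountain pass value
$c$ between $0$ and $e$ satisfies
\[
\Phi(e)<\Phi(0)=0<c\le2\pi b .
\]

Let $S=\{\Phi<c\}$, let $W$ be the path component of $0$ in $S$, and let
$W'=S\setminus W$. Both $W$ and $W'$ are open, and $e\in W'$ by the definition
of $c$. The continuous function $\dist(\cdot,W)-\dist(\cdot,W')$ is negative on
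$W$ and positive on $W'$. So its zero set $F$ lies in $\{\Phi\ge c\}$ and
separates $0$ from $e$. Proposition \ref{mp} gives a critical point $u$ with
\begin{equation}\label{equi}
\Phi(u)=c,\qquad\dist(u,W)=\dist(u,W').
\end{equation}
The brake orbit $x=G'(u)$ has $\int H^\#(x)=c\le2\pi b$. It is nonconstant
because $u\ne0$, so it never meets the equilibrium $0$. Thus $u=H'(x)$ is a
$C^1$ loop without zeros, and $\ip{Ax}x=\int H'(x)\cdot x>0$ by strict
convexity.

\smallskip
\noindent\emph{Step 3. The minimal period.}
Let $2\pi/k$ be the minimal period of $x$, and suppose that $k\ge2$. On
$X\cap L^2$ consider the quadratic form
\[
q(y)=\ip{G''(u)y-Ky}y ,
\]
which is continuous for the $L^2$-norm. If $y=\theta\dot u=Az_\theta$ with
$\theta\in\Theta_k$, then $y\in X$, $G''(u)y=\theta\dot x$, and $Ky-z_\theta$ is
constant. So $q(y)$ is the left side of \eqref{key}, which is negative for
$\theta\ne0$. Therefore the space $Y=\{\theta\dot u:\theta\in\Theta_k\}$ has
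dimension $k-1$, and $q$ is negative definite on it. The restriction of $\Phi$
to $u+Y$ is $C^2$ near $u$, with Hessian $q$ at $u$. Hence for small $\delta>0$,
\[
D=\{u+y:\ y\in Y,\ 0<\|y\|_\infty\le\delta\}\subset S .
\]

We claim that $D\subset W$ or $D\subset W'$. If $k\ge3$, this holds because $D$
is connected. If $k=2$, then $D$ consists of two segments. The shift
$v\mapsto v(\cdot+\pi)$ of $X$ preserves $\Phi$ and fixes $0$, so it preserves
$W$ and $W'$. It fixes $u$, and it acts on $Y$ as $-1$, because
$\theta(t+\pi)=-\theta(t)$ for $\theta\in\Theta_2$. So it exchanges the two
segments, and the claim follows.

Since $u$ is in the closure of $D$, both distances in \eqref{equi} are zero. We
can therefore find $v_j\to u$ in that one of the sets $W,W'$ which does not
contain $D$. We shall join $v_j$ to the other set by a segment in $S$. This is a
contradiction.

Fix $y\in Y$ with $\|y\|_\infty=1$, and $\varepsilon>0$ with
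$q(y)+\varepsilon\|y\|_2^2<0$. Decrease $\delta$ so that $3\delta<\min|u|$, and
so that $|G''(\xi)-G''(u(t))|\le\varepsilon$ whenever $|\xi-u(t)|\le3\delta$.
As $v_j$ need not converge uniformly, we cut $y$ off. Put
\[
T_j=\{t:|v_j(t)-u(t)|\le\delta\},\qquad y_j=\mathbf 1_{T_j}\,(y-m_j),
\]
where $m_j$ is the mean of $y$ over $T_j$. The set $T_j$ is invariant under
$t\mapsto-t$, and the measure of its complement tends to $0$. So $m_j\in L_0$
and $m_j\to0$. It follows that $y_j\in X$, $|y_j|\le2$, and $y_j\to y$ in $L^2$.

For $|s|\le\delta$ we have $|v_j+sy_j-u|\le3\delta$ wherever $y_j\ne0$. Hence
$\varphi_j(s)=\Phi(v_j+sy_j)$ is $C^2$ on $[-\delta,\delta]$, and for large $j$
\[
\varphi_j''(s)\le q(y_j)+\varepsilon\|y_j\|_2^2<0 .
\]
By concavity, $\varphi_j\le\varphi_j(0)<c$ on $[0,\delta]$ or on $[-\delta,0]$.
So a segment in $S$ joins $v_j$ to one of the points $v_j\pm\delta y_j$. These
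points converge to $u\pm\delta y\in D$, so for large $j$ they lie in that one of
the open sets $W,W'$ which contains $D$. This is the required contradiction, and
$k=1$.
\end{proof}

\section{Appendix. The semipositive case}

Without convexity the dual action is not available, but Lemma \ref{identity}
still replaces the index theory. We prove the existence statement and the period
estimate of \cite[Theorem 3.1]{Liu}. As in Zhang \cite{Zhang}, strict positivity
is required only on $L_0$.

\begin{theorem}\label{semi}
Let $H$ satisfy {\rm(H1)--(H4)}, let $B\ge0$ be a symmetric matrix commuting
with $N$, and let $\tau>0$ satisfy $\tau\|B\|<2\pi$. Then
$\hat H(x)=\frac12Bx\cdot x+H(x)$ has a nonconstant brake orbit $(\tau,x)$ with
the following property. If $C(t)=\hat H''(x(t))\ge0$ for all $t$, and
$\int_0^{\tau/2}C\,dt$ is positive definite on $L_0$, then the minimal period of
$x$ is $\tau$ or $\tau/2$.
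\end{theorem}

The orbit is constructed as in \cite{Liu}, from the linking theorem with its
Morse index bound. We need only the finite-dimensional case.

\begin{proposition}[\cite{Gh}; see also \cite{LS}]\label{link}
Let $f$ be a $C^2$ function satisfying the Palais--Smale condition on a
finite-dimensional Euclidean space with an orthogonal splitting $V\oplus E^+$.
Let $0\ne e\in E^+$, $0<\rho<r$, and
$Q=\{v+se:v\in V,\ s\ge0,\ \|v+se\|\le r\}$. Suppose that $f\le0$ on the
relative boundary of $Q$, and that $f\ge\beta>0$ on the sphere of radius $\rho$
in $E^+$. Then $f$ has a critical point with value in $[\beta,\max_Qf]$ and
Morse index at most $\dim V+1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{semi}]
After rescaling, $\tau=2\pi$ and $\|B\|<1$. Again we replace $H$ by the function
of Lemma \ref{trunc}.

\smallskip
\noindent\emph{Step 1. Existence.}
The loops $\exp(jtJ)a$ with $a\in L_0$ are the symmetric eigenfunctions of $A$
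with eigenvalue $j\in\Z$. Let $V_m$ be spanned by those with $-m\le j\le0$, and
$E_m^+$ by those with $1\le j\le m$. Fix $0\ne e\in E_1^+$. The $m$-th Fourier
partial sum $P_m$ projects symmetric loops onto $E_m=V_m\oplus E_m^+$. Give
$E_m$ the $W^{1/2,2}$-norm, and put
\[
f(x)=\tfrac12\ip{Ax}x-\int\hat H(x)\,dt .
\]
On $E_m$ the function $f$ tends to $-\infty$ at infinity, so it satisfies the
Palais--Smale condition. We have $f\le0$ on $V_m$ by (H4), and $f\le2\pi b$ on
$V_m\oplus\R e$ by Lemma \ref{trunc}(ii). For every $\varepsilon>0$ we have
$H(x)\le\varepsilon|x|^2+c_\varepsilon|x|^6$. Together with $\|B\|<1$ and
$W^{1/2,2}\subset L^6$, this gives $f\ge\beta>0$ on a small sphere of $E_m^+$,
with $\beta$ independent of $m$. Proposition \ref{link} yields critical points
$x_m$ of $f|_{E_m}$, of Morse index at most $\dim V_m+1$, with
\[
Ax_m=P_m\hat H'(x_m),\qquad \beta\le f(x_m)=\int H^\#(x_m)\,dt\le2\pi b .
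\]
So $x_m$ is bounded in $L^6$, and $\hat H'(x_m)$ in $L^{6/5}$. By the theorem of
M.~Riesz, the $P_m$ are uniformly bounded on $L^{6/5}$. Hence $x_m$ is bounded
in $W^{1,6/5}$, and a subsequence converges uniformly to a symmetric loop $x$.
It satisfies $Ax=\hat H'(x)$ and $\beta\le f(x)=\int H^\#(x)\le2\pi b$. By
Lemma \ref{trunc}(iii), $x$ stays in the open ball where $H$ was not changed.
Also $\ip{Ax}x\ge2f(x)>0$, so $x$ is nonconstant.

\smallskip
\noindent\emph{Step 2. The minimal period.}
Let $2\pi/k$ be the minimal period of $x$, and assume the hypotheses on $C$.
Apply Lemma \ref{identity} to $\hat H$, and put $p(\xi)=\ip{A\xi-C\xi}\xi$. For
$\theta\in\Theta_k$ and $v\in V_m$ let $\zeta=v+z_\theta-\theta\dot x$.
Expanding, and using $Az_\theta=C\theta\dot x$ and \eqref{key}, we get
\[
-p(z_\theta+v)=-\ip{Av}v+\frac{\ip{Ax}x}{2\pi}\|\dot\theta\|_2^2
+\ip{C\zeta}\zeta .
\]
All three terms on the right are nonnegative. The first is at least
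$\|v-\bar v\|_2^2$, where $\bar v\in L_0$ is the mean of $v$. So the first two
control $\|\zeta-\bar v\|_2^2$. Together with the third they control
$\ip{C\bar v}{\bar v}$, and hence $|\bar v|^2$. Thus there is $\kappa>0$,
independent of $m$, with
\[
p(z_\theta+v)\le-\kappa\big(\|\dot\theta\|_2^2+\|v\|_2^2\big).
\]
Now replace $z_\theta$ by $P_mz_\theta$ and $C$ by $\hat H''(x_m)$. The left side
changes by $o(1)(\|\dot\theta\|_2^2+\|v\|_2^2)$ as $m\to\infty$. Indeed,
$\hat H''(x_m)\to C$ uniformly, $P_mz_\theta\to z_\theta$ in $W^{1,2}$, and
$\Theta_k$ is finite-dimensional. So for large $m$, the Hessian of $f|_{E_m}$ at
$x_m$ is negative at $P_mz_\theta+v$ for all $(\theta,v)\ne(0,0)$. Its Morse
index is therefore at least $\dim V_m+k-1$, which forces $k\le2$.
\end{proof}

\end{document}
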